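\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\rs}{\widehat{\mathbb C}}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\title[Quasiconformal universality for asymptotic values]{Quasiconformal universality for the bifurcations of asymptotic values}
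\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astorg, Benini and Fagella showed that, under three hypotheses, the activity locus of an asymptotic value in a natural family of meromorphic maps contains a homeomorphic image of the boundary of the Tandelbrot set $\T$. We prove that it contains quasiconformal images, and that this requires only one quasidisk tract and one non-omitted pole somewhere in the family. This follows from a universality theorem for arbitrary logarithmic tracts, which produces copies of explicit model continua with dilatation arbitrarily close to $1$. The quasiconformal class of the model is determined by the tract and by two local degrees. The dependence on the tract is real: we give a family with three singular values which has no quasiconformal copy of $\T$ respecting hyperbolicity.
\end{abstract}

\maketitle
\tableofcontents

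\section{Introduction}

Small Mandelbrot sets are visible in almost every parameter plane of rational maps. Douady and Hubbard \cite{DH} explained this by means of polynomial-like maps, and McMullen \cite{Mc} turned it into a general theorem. Near each of its points, the bifurcation locus of a holomorphic one-parameter family contains a quasiconformal image of $\partial\M_d$ for some $d\ge2$, where $\M_d$ is the connectedness locus of $z^d+c$. The dilatation can be taken arbitrarily close to $1$.

Transcendental maps also bifurcate through their asymptotic values. Building on the tangent-like maps of Ga\l{}\k{a}zka and Kotus \cite{GK}, Astorg, Benini and Fagella \cite{ABF3} proposed as a model for these bifurcations the family
\[
T_\alpha(z)=\frac{e^{(\alpha-1)z/8}-1}{\alpha e^{(\alpha-1)z/8}-1},\qquad \alpha\in\C\setminus\{1\}.
\]
The \emph{Tandelbrot set} $\T$ consists of the $\alpha$ for which the asymptotic value $1/\alpha$ is not attracted to the fixed point $0$. It is a full continuum (\cite{CJK1}, \cite[Theorem B]{ABF3}).

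Let $\{f_\la\}_{\la\in\D}$ be a natural family of meromorphic maps with an asymptotic value $v_\la$, and let $\A$ be the activity locus of $v_\la$; definitions are recalled in Section~\ref{sec:prelim}. The universality theorem \cite[Theorem C]{ABF3} gives a topological embedding $\partial\T\to\A$, provided that $0\in\A$ and
\begin{enumerate}[(H1)]
\item $v_0$ is an isolated singular value, and no critical point lies persistently on its orbit;
\item some tract of $f_0$ over $v_0$ is a quasidisk;
\item some simple pole of $f_0$ is not a singular value.
\end{enumerate}
Comparison with McMullen's theorem raises three questions. Can the embedding be made quasiconformal? Which hypotheses are needed? What happens when the tract is not a quasidisk?

Call $\alpha\in\T$ \emph{hyperbolic} if $1/\alpha$ lies in the basin of an attracting cycle. A \emph{$K$-quasiconformal copy of $\T$} in an open set $W\subset\D$ is a $K$-quasiconformal map $h:\C\to\C$ such that
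\[
h(\T)\subset W,\qquad h(\partial\T)\subset\A,
\]
and $v_{h(\alpha)}$ lies in the basin of an attracting cycle whenever $\alpha$ is hyperbolic. We say that the family is \emph{non-exceptional} if at least one $f_\la$ has a pole which is not an omitted value. This excludes only families of entire maps and of self-maps of a punctured plane, and it follows from (H3).

\begin{thmA}[Quasiconformal universality of the Tandelbrot set]
Let $\{f_\la\}_{\la\in\D}$ be a non-exceptional natural family, and suppose that $f_0$ has a tract over $v_0$ which is a quasidisk. Then every open set meeting $\A$ contains a quasiconformal copy of $\T$.
\end{thmA}

Thus $v_0$ may be a limit of singular values, its orbit may pass persistently through critical points, and all poles may be multiple or singular values. Some condition on poles is needed: the hyperbolic components of $e^z+\la$ are unbounded \cite{EL}, so that family contains no copy of $\T$.

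To remove (H2) as well, we let the model depend on the tract, just as $\M_d$ depends on a local degree. Let $\LL_\rho$ be the left half-plane $\{|e^w|<\rho\}$. An \emph{end} is a univalent map $\psi:\LL_\rho\to\C^*$ such that $\psi(w)\to0$ as $w\to\infty$. Every logarithmic tract of a map $f$ over a value $v$ has an end, given by
\[
f\big(1/\psi(w)\big)=v+e^w\qquad(\text{or } f(1/\psi(w))=e^{-w}\text{ if }v=\infty).
\]
Two ends have the \emph{same type} if $\psi'=\theta\circ\psi$ on some left half-plane, for a quasiconformal map $\theta$ of $\rs$. An end is \emph{regular} if it has the type of $1/w$.

If $\re c$ is sufficiently negative, then $\psi(\cdot+c)$ is defined on $\LL_3$ and has modulus less than $1/2$ there. For such $c$ consider the maps
\[
g_a(z)=a+\exp\big(\psi^{-1}(z)-c\big),\qquad z\in\psi(\LL_2+c),\quad a\in\D .
\]
For a tract over a finite value, this is simply $g_a(z)=a+e^{-c}(f(1/z)-v)$. The \emph{model} $\T_c(\psi)$ is the set of $a$ whose orbit under $g_a$ is defined forever or lands on $0$. Hyperbolic parameters and copies are defined as for $\T$. For integers $d,q\ge1$ we put
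\[
\psi_{d,q}(w)=\psi(w/q)^{1/d}.
\]

\begin{thmB}[Universality for arbitrary tracts]
Let $\{f_\la\}_{\la\in\D}$ be a non-exceptional natural family with $0\in\A$, and let $\psi$ be the end of any logarithmic tract of $f_0$ over $v_0$. For every $K>1$, every neighborhood of $0$ contains a $K$-quasiconformal copy of $\T_c(\psi_{d,q})$, for some $c$, $d$ and $q$.

Here $q=1$ unless the orbit of $v_\la$ contains a critical point for an open set of parameters, and $d=1$ unless a critical point is a pole of an iterate for an open set of parameters.
\end{thmB}

Two sets such as $\T$ or $\T_c(\psi)$ are \emph{$K$-equivalent} if a $K$-quasiconformal map of $\C$ sends one onto the other, and hyperbolic parameters onto hyperbolic parameters. They are \emph{equivalent} if this holds for some $K$.

\begin{thmC}[Properties of the models]
\
\begin{enumerate}[\rm(a)]
\item Every model $\T_c(\psi)$ is a full continuum.
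\item If $\psi$ and $\psi'$ have the same type, then any two models $\T_c(\psi)$ and $\T_{c'}(\psi')$ are equivalent.
\item The models of regular ends are equivalent to $\T$. If $\psi$ is the end of a quasidisk tract, then every $\psi_{d,q}$ is regular.
\end{enumerate}
\end{thmC}

Theorem A follows from Theorems B and C. Applied to $T_\alpha$, it shows that $\partial\T$ contains quasiconformal images of itself near each of its points. It also sharpens \cite[Corollary D]{ABF3}, where simple poles and a condition on critical points were required.

\begin{corD}[Density of quasiconformal copies]
Let $\{f_\la\}_{\la\in\D}$ be a non-exceptional natural family with finitely many singular values, such that $f_0$ has at least one quasidisk tract over each asymptotic value. Then near each of its points the bifurcation locus contains a quasiconformal image of $\partial\T$ or of some $\partial\M_d$.
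\end{corD}

Finally, the quasidisk hypothesis cannot be deleted from Theorem A.

\begin{thmE}[A family without quasiconformal Tandelbrot sets]
Let
\[
f_\la=\frac{F}{1+\la F},\qquad F(z)=\exp\big(e^{z-20}\big)-1,\qquad |\la|<\tfrac1{12}.
\]
This is a non-exceptional natural family with three singular values and no critical points. The activity locus of $v_\la=1/\la$ is non-empty, but there is no quasiconformal copy of $\T$ for this asymptotic value.
\end{thmE}

Theorem E concerns copies as defined above, which respect hyperbolicity. We do not know whether every model is \emph{homeomorphic} to $\T$, so it remains open whether (H2) can be deleted from the purely topological statement of \cite{ABF3}. Also, the bound on the dilatation in Theorem B refers to the models; no such bound is claimed in Theorem A.

The proofs do not use the straightening theorems of \cite{ABF3}. As in the work of McMullen \cite{Mc} and Lyubich \cite{Ly}, quasiconformality comes from a holomorphic motion in parameter space. We obtain this motion by repeatedly lifting motions of finite orbits. The technique is due to Levin, Shen and van Strien \cite{LSS}, after Milnor and Thurston, who used it to prove transversality; Chen, Jiang and Keen \cite{CJK2} applied it to virtual centers. Here it serves to continue each finite orbit along a whole deformation of the family. The idea of renormalizing near a virtual cycle comes from \cite{ABF3}, and the shooting argument from \cite{ABF1,ABF2}. We center the renormalization at a prepole selected by the five islands theorem, rather than at $\infty$, and this is what allows multiple poles.

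\medskip
\textbf{Organization of the paper}

Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:standard} we introduce a normal form for families and show that their non-escaping loci move holomorphically. Theorem C is proved in Section~\ref{sec:models}; Theorems A and B and Corollary D in Section~\ref{sec:finding}; and Theorem E in Section~\ref{sec:example}.

\medskip
\textbf{Notations}

We write $\D_r=\{|z|<r\}$, $\D=\D_1$, $\D_r^*=\D_r\setminus\{0\}$ and $\LL_r=\exp^{-1}(\D_r)$. The principal logarithm is $\Log$. Meromorphic maps are always transcendental.

\section{Preliminaries}\label{sec:prelim}

\subsection{Holomorphic motions and a maximum principle}

\begin{theo}[S\l{}odkowski \cite{Sl}]\label{th:slod}
A holomorphic motion of a subset of $\rs$ over $\D$, based at $0$, extends to a holomorphic motion $H_t$ of $\rs$. The extension is jointly continuous, and $H_t$ is $\frac{1+|t|}{1-|t|}$-quasiconformal.
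\end{theo}

\begin{lem}[Maximum principle]\label{lem:max}
Let $Y\subset\C$ be compact with connected complement. Let $\Phi$ be a bounded holomorphic function on a bounded domain $S$, having a limit in $Y$ at all but countably many points of $\partial S$. Then $\Phi(S)\subset Y$.
\end{lem}

\begin{proof}
Lindel\"of's maximum principle allows a countable exceptional set, so $|P\circ\Phi|\le\max_Y|P|$ for every polynomial $P$. By Runge's theorem, $Y$ is polynomially convex.
\end{proof}

\subsection{Natural families and activity}

A holomorphic family $\{f_\la\}_{\la\in\D}$ of meromorphic maps is \emph{natural} if $f_\la=\varphi_\la\circ f_0\circ\vartheta_\la^{-1}$, where $\varphi_\la$ and $\vartheta_\la$ are holomorphic motions of $\rs$ and $\vartheta_\la(\infty)=\infty$. Any parameter can serve as base point. Given an asymptotic value $v_0$ of $f_0$, we put
\[
v_\la=\varphi_\la(v_0),\qquad z_n(\la)=f_\la^n(v_\la).
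\]
A parameter is \emph{passive} if on some neighborhood either one $z_n$ is identically $\infty$, or all $z_n$ are defined and form a normal family. The other parameters are \emph{active}, and they form the set $\A$.

An isolated pole of some $z_n$ is active. So is an isolated zero of $z_n-u$, where $u(\la)$ is a repelling periodic point. Note also that on a disk meeting $\A$, either all $z_n$ are finite, or the first $z_n$ to take the value $\infty$ has an isolated pole.

We use the five islands theorem of Ahlfors in the following form (see \cite{Be}): given a meromorphic map and five disks with disjoint closures, one of the disks carries infinitely many univalent inverse branches.

\begin{lem}[Islands and shooting]\label{lem:islands}
Let five holomorphic functions near $\la_1\in\D$ take distinct finite values at $\la_1$. For one of them, $u$, the following hold.
\begin{enumerate}[\rm(a)]
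\item There are disks $D\ni\la_1$ and $B\supset u(D)$, and holomorphic maps $\iota_j:D\times B\to\C^*$ tending uniformly to $\infty$, such that $f_\la(\iota_j(\la,z))=z$.
\item If $z_n$ has an isolated pole at $\la_1$, then there are $\la_2\ne\la_1$ arbitrarily close to $\la_1$ such that $z_{n+1}-u$ has an isolated zero at $\la_2$, and $z_n(\la_2)$ is not a critical point of $f_{\la_2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\la_1$ as base point. On a disk around one of the five values, $f_{\la_1}$ has distinct inverse branches $k_1,k_2,\dots$. Their images are disjoint, so they form a normal family. They tend to $\infty$ because preimages are discrete. Put $\iota_j(\la,z)=\vartheta_\la\circ k_j\circ\varphi_\la^{-1}(z)$ on sufficiently small disks $D$ and $B$. This is a continuous right inverse of $f_\la$, so it is holomorphic by the implicit function theorem. This proves (a).

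By Hurwitz's theorem, for large $j$ the function $1/z_n(\la)-1/\iota_j(\la,u(\la))$ has a zero $\la_2$ close to $\la_1$. The function does not vanish at $\la_1$, so $\la_2\ne\la_1$ and the zero is isolated. Since $f_\la$ is locally injective on the image of $\iota_j(\la,\cdot)$, (b) follows.
\end{proof}

\begin{lem}\label{lem:perfect}
The set $\A$ has no isolated points.
\end{lem}

\begin{proof}
Let $\la_1\in\A$. Choose five repelling periodic points of $f_{\la_1}$ outside the orbit of $v_{\la_1}$, and continue them as $u^1(\la),\dots,u^5(\la)$ over a small disk $D\ni\la_1$. If all $z_n$ are finite on $D$, then by Montel's theorem some $z_n-u^i$ has a zero in $D$. This zero differs from $\la_1$, so it is isolated and active. Otherwise some $z_n$ has an isolated pole in $D$. If the pole differs from $\la_1$ we are done, and if it equals $\la_1$ we apply Lemma~\ref{lem:islands}(b).
\end{proof}

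\begin{lem}[Five prepoles]\label{lem:prepoles}
In a non-exceptional family, every open set $W$ meeting $\A$ contains a disk $D$ meeting $\A$ with the following property. There are holomorphic functions $u^1,\dots,u^5:D\to\C$ with disjoint graphs, such that $u^i(\la)$ is a pole of $f_\la^{m_i}$ of order $d_i$, with $m_i$ and $d_i$ independent of $\la$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the set of $\la$ for which every pole of $f_\la$ is an omitted value. Suppose that $\mathcal E$ accumulates in $\D$. For $\la\in\mathcal E$ the map $f_\la$ has finitely many poles, so $\varphi_\la^{-1}(\infty)$ is one of the at most two Picard exceptional values of $f_0$. Hence $\varphi_\la(y)\equiv\infty$ for one such value $y$, and the poles of $f_\la$ are the points $\vartheta_\la(p)$ with $p\in f_0^{-1}(y)$. In the same way, for each such $p$ there is an omitted value $y'$ of $f_0$ with $\vartheta_\la(p)\equiv\varphi_\la(y')$. So $\mathcal E=\D$, contrary to the assumption.

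By Lemma~\ref{lem:perfect} there is therefore $\la'\in(\A\cap W)\setminus\mathcal E$. The backward orbit of $\infty$ under $f_{\la'}$ contains three points, so it is infinite by Picard's theorem. Choose five finite points in it, poles of $f_{\la'}^{m_i}$ say, and apply the Weierstrass preparation theorem to $1/f_\la^{m_i}(z)$ at each of them. Over a punctured neighborhood of $\la'$, the nearby zeros are locally holomorphic in $\la$ and have constant multiplicities. By Lemma~\ref{lem:perfect} this punctured neighborhood contains an active parameter. Let $D$ be a small disk around it.
\end{proof}

\subsection{Tracts and their ends}

A \emph{(logarithmic) tract} of $f$ over $v$ is a simply connected component $T$ of $f^{-1}(V\setminus\{v\})$ on which $f$ is a universal covering, where $V\ni v$ is a Jordan domain. Let $\omega:\D\to V$ be conformal with $\omega(0)=v$. Then there is a conformal map $\varpi:\LL_1\to T$ with $f\circ\varpi=\omega\circ\exp$, and
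\begin{equation}\label{eq:tract}
\varpi(w)\to\infty\quad\text{as } w\to\infty \text{ in }\LL_\rho,\text{ for each }\rho<1 .
\end{equation}
Indeed, a finite limit point $z$ would satisfy $f(z)\in V$. A punctured neighborhood of $z$ would then lie in $T$, and so would $z$ by simple connectivity. This is impossible since $\varpi$ is a homeomorphism.

Let $\kappa_\la(z)=z-v_\la$ if $v_0\neq\infty$, and $\kappa_\la(z)=1/z-1/v_\la$ if $v_0=\infty$. For small $\la$ this is a local coordinate at $v_\la$.

\begin{lem}[Ends move holomorphically]\label{lem:ends}
Let $T$ be a tract of $f_0$ over $v_0$. There are $R,\rho>0$ and ends $\psi_\la:\LL_\rho\to\C^*$, holomorphic in $(\la,w)\in\D_R\times\LL_\rho$, such that $1/\psi_0$ takes values in $T$ and
\[
\kappa_\la\circ f_\la\big(1/\psi_\la(w)\big)=e^w .
\]
Moreover $\psi_\la(w)\to0$ as $w\to\infty$, uniformly in $\la$.
\end{lem}

\begin{proof}
By \eqref{eq:tract} we may shrink $V$ and choose $R,\rho$ so that for $|\la|<2R$ the tract $\vartheta_\la(T)$ lies outside $\D$, and $\kappa_\la(\varphi_\la(V))$ is bounded and contains $\D_{2\rho}$. On the simply connected set $\{(\la,z):|\la|<2R,\ z\in\vartheta_\la(T)\}$ the function $\kappa_\la\circ f_\la$ has a holomorphic logarithm. For each $\la$ this logarithm is a conformal map onto a domain containing $\LL_{2\rho}$. Let $1/\psi_\la$ be its inverse. Then $|\psi_\la|\le1$, and $\psi_\la(w)\to0$ by \eqref{eq:tract}. By Vitali's theorem the convergence is uniform for $|\la|<R$.
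\end{proof}

The end of $T$ is $\psi_0$. It is unique up to restriction and translation by $2\pi i\Z$.

An end is regular exactly when its restriction to some left half-plane extends to a quasiconformal map of $\rs$. We will use the following remark twice.
\begin{equation}\label{eq:lip}
\parbox{0.85\textwidth}{If $\ell$ is holomorphic near $0$, then $L(w)=w+\ell(e^w)$ extends from some left half-plane to a quasiconformal map of $\C$.}
\end{equation}
Indeed, $\ell(e^w)$ is $\frac12$-Lipschitz on some left half-plane, and it extends by reflection to a $\frac12$-Lipschitz function on $\C$. Note also that in the definition of type we may assume that $\theta$ fixes $0$, $1$ and $\infty$. It fixes $0$ automatically, and we may compose it with a quasiconformal map which is the identity near $0$.

\begin{lem}[Quasidisk tracts]\label{lem:regular}
If $\psi$ is the end of a quasidisk tract, then $\psi_{d,q}$ is regular for all $d,q\ge1$.
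\end{lem}

\begin{proof}
We have $1/\psi=\varpi\circ L$, where $e^{L(w)}=\omega^{-1}\circ\kappa_0^{-1}(e^w)$. The map $\varpi$ extends quasiconformally because $T$ is a quasidisk, and $L$ does by \eqref{eq:lip}. So $\psi(w)=\theta(1/w)$ on a left half-plane, with $\theta$ quasiconformal and fixing $0$ and $\infty$. Lift $\theta$ to a quasiconformal map $\tilde\theta$ with $\tilde\theta(z)^d=\theta(z^d)$. Then $\psi_{d,q}(w)=\tilde\theta\big((q/w)^{1/d}\big)$ for a suitable branch. Finally, $(q/w)^{1/d}$ maps $\LL_1$ conformally onto a sector of angle $\pi/d$, which is a quasidisk.
\end{proof}

\section{Standard families}\label{sec:standard}

\subsection{Definition and basic properties}

It is convenient to describe a family by its inverse branches.

\begin{defi}[Standard families and deformations]
A \emph{standard family} of size $\delta$ is a holomorphic map
\[
\Psi:\D_\delta\times\LL_{2\delta}\to\D_r^*,\qquad\text{for some } r<\delta,
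\]
such that each $\Psi_a=\Psi(a,\cdot)$ is an end. It defines maps $g_a$ on $\Psi_a(\LL_{2\delta})$ by
\[
g_a\big(\Psi_a(w)\big)=a+e^w .
\]
A \emph{deformation} is a collection of standard families $\Psi^t$ with the same $\delta$ and $r$, jointly holomorphic in $(t,a,w)$, where $t$ ranges over a disk or half-plane $\Delta$.
\end{defi}

Write $\Phi_n(a)=g_a^n(a)$; this is holomorphic on the open set where it is defined. A zero of some $\Phi_n$ is a \emph{virtual center}. The \emph{non-escaping locus} $\T(\Psi)\subset\D_r$ consists of the virtual centers and of the $a$ for which all $\Phi_n(a)$ are defined. Along these orbits $|\Phi_n(a)-a|<2r$, so $\T(\Psi)$ does not change if we restrict $\Psi$ to a size $\delta'\in(r,\delta)$. The model $\T_c(\psi)$ is the non-escaping locus of the family $\Psi_a=\psi(\cdot+c)$ of size $1$.

\begin{lem}[Closedness]\label{lem:closed}
Let $\Psi^k\to\Psi$ uniformly, all with the same $\delta$ and $r$, and let $a_k\to a$. Suppose that for each $k$, either $a_k\in\T(\Psi^k)$ or the first $k$ iterates of $a_k$ are defined in the family $\Psi^k$. Then $a\in\T(\Psi)$. In particular $\T(\Psi)$ is compact.
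\end{lem}

\begin{proof}
Suppose that $\Phi_n(a)$ is defined, is non-zero, and is the limit of the $n$-th iterates of the $a_k$. For large $k$ these iterates have the form $\Psi^k_{a_k}(w_k)$ with $|e^{w_k}|<2r$. By Vitali's theorem, $\Psi_{a'}(w)\to0$ as $w\to\infty$, locally uniformly in $a'$. So the $w_k$ are bounded, and they converge to the unique $w$ with $\Psi_a(w)=\Phi_n(a)$. Hence $\Phi_{n+1}(a)$ is defined and is the limit of the $(n+1)$-st iterates. The lemma follows by induction.
\end{proof}

For the rest of this section, fix a deformation (possibly constant) and a number $s\in(r,\delta)$. We regard $\Phi_n$ as a function of $(t,a)$. The map $g^t_a$ is a covering from $U^t_a=(g^t_a)^{-1}(\D_s)\subset\D_r$ onto $\D_s\setminus\{a\}$. The set $\mathcal U=\{(t,a,z):z\in U_a^t\}$ is open in $\Delta\times\D_\delta\times\C$, and
\begin{equation}\label{eq:bdry}
(t,a,z)\in\partial\mathcal U\quad\Longrightarrow\quad z=0,\ \text{ or $g_a^t(z)$ is defined and } |g_a^t(z)|=s .
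\end{equation}
To see this, write $z=\lim\Psi^{t_k}_{a_k}(w_k)$ with $|e^{w_k}|<s+\delta<2\delta$. A subsequence of the $w_k$ either tends to $\infty$ or converges in $\LL_{2\delta}$.

Let $E=\{0\}\cup\partial\D_s$. We say that $(t,a)$ is \emph{marked}, with label $(n,b)$, if $\Phi_n(t,a)=b\in E$. The label is unique, because $g_a^t$ is not defined at any point of $E$.

\begin{lem}[Marked parameters separate]\label{lem:trap}
Let $O\subset\Delta\times\D_\delta$ be connected and contain no marked parameter. If $O$ contains a point $(t,a)$ with $a\in\T(\Psi^t)$, then all $\Phi_n$ are defined on $O$.
\end{lem}

\begin{proof}
Suppose that $\Phi_n$ is defined on $O$. Its graph is connected, and it misses $\partial\mathcal U$ by \eqref{eq:bdry}. It meets $\mathcal U$ over the given point, so it lies in $\mathcal U$. Thus $\Phi_{n+1}$ is defined on $O$.
\end{proof}

\begin{lem}[Hyperbolic parameters]\label{lem:hyp}
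\
\begin{enumerate}[\rm(a)]
\item If $g_a$ has an attracting cycle, the orbit of $a$ converges to it without landing on it.
\item Let all $\Phi_n$ be defined on a connected open set $O\subset\Delta\times\D_\delta$. If $(g^t_a)^p$ has an attracting fixed point at one point of $O$, it has one at every point of $O$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This is Fatou's argument. The multiplier $\mu$ is non-zero since $g_a$ has no critical points. Start from the inverse of the Koenigs coordinate on a small disk, and lift it repeatedly along the cycle by the covering $g_a:U_a\to\D_s\setminus\{a\}$. Each full turn extends it to a disk which is larger by the factor $1/|\mu|$. Its values stay in $\D_r$, so by Liouville's theorem the process stops: some lift takes the value $a$. This does not happen at the center of the disk, because $g_a$ omits $a$.

(b) For each $j$, the bounded sequence $(\Phi_{np+j})_n$ converges near the given point. By Vitali's theorem it converges on $O$, to a function $\pi_j$ which has no zeros by Hurwitz's theorem. By \eqref{eq:bdry}, $\pi_j$ lies in the domain of $g^t_a$ and is mapped to $\pi_{j+1}$. So $\pi_0$ is a fixed point of $(g_a^t)^p$, with a holomorphic multiplier $\mu$. At a point where $|\mu|>1$, we must have $\Phi_{np}=\pi_0$ for some $n$. If there were such points, Baire's theorem would make one of these relations hold on all of $O$, contradicting (a). Hence $|\mu|\le1$, and $|\mu|<1$ by the maximum principle.
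\end{proof}

\subsection{Motion of marked parameters}

\begin{prop}[Global continuation]\label{prop:marked}
Let $(t_0,a_0)$ be marked with label $(n,b)$. There is a holomorphic function $a(t)$ on all of $\Delta$, with $a(t_0)=a_0$, whose graph consists of marked parameters with label $(n,b)$. Near $(t_0,a_0)$ there are no other parameters with this label.
\end{prop}

\begin{proof}
For $n=0$ take $a(t)=b$. Let $n\ge1$, and let $x^0=(x^0_0,\dots,x^0_{n-1})$ with $x_j^0=\Phi_j(t_0,a_0)$. These points are distinct, since the orbit terminates. Write $x_j^0=\Psi^{t_0}_{a_0}(w_j)$. Let $\mathcal C$ be the set of $n$-tuples of distinct points of $\D_s^*$, and for $x\in\mathcal C$ put $x_n=b$.

\emph{Step 1: lifts.} For $x\in\mathcal C$ we have $0<|x_{j+1}-x_0|<2\delta$. Consider the multivalued map $\mathcal F$ with components
\[
\mathcal F_j(t,x)=\Psi^t_{x_0}\big(\log(x_{j+1}-x_0)\big),\qquad 0\le j<n .
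\]
For any choice of logarithms, these are distinct points of $\D_r^*$, because $\Psi^t_{x_0}$ is injective and $x_1,\dots,x_n$ are distinct. Near $(t_0,x^0)$ we use the branch for which the logarithms take the values $w_j$, so that $\mathcal F(t_0,x^0)=x^0$. This branch can be continued along any holomorphic disk in $\Delta\times\mathcal C$ through $(t_0,x^0)$.

\emph{Step 2: the matrix $A=D_x\mathcal F(t_0,x^0)$ has spectral radius less than $1$.} Let
\[
\mathcal V=\{x'(0)\ :\ x:\D\to\mathcal C\text{ is holomorphic and }x(0)=x^0\}.
\]
This is a bounded neighborhood of $0$ in $\C^n$. Given $\xi=x'(0)\in\mathcal V$, put $\hat x(\zeta)=\mathcal F(t_0,x(\zeta))$, so that $\hat x'(0)=A\xi$. Let $P$ be the polynomial of degree at most $n$ with $P(0)=0$ and $P(x^0_j)=(A\xi)_j$. Its coefficients are bounded independently of $\xi$. So there is $\epsilon>0$, independent of $\xi$, such that for every $\zeta\in\D$ the map $y\mapsto y+\epsilon\zeta P(y)$ sends $\D_r$ injectively into $\D_s$, fixing $0$. The functions
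\[
\hat x_j(\zeta)+\epsilon\zeta P\big(\hat x_j(\zeta)\big)
\]
therefore define a holomorphic disk in $\mathcal C$ through $x^0$, with derivative $(1+\epsilon)A\xi$ at $0$. Thus $(1+\epsilon)A\mathcal V\subset\mathcal V$, and the spectral radius is at most $1/(1+\epsilon)$.

\emph{Step 3: iteration.} By Step 2 there are a closed ball $Q$ around $x^0$, in a suitable norm, and a disk $\Delta'\ni t_0$, such that $\mathcal F(t,\cdot)$ is a contraction of $Q$ into itself for $t\in\Delta'$. By Step 1 we can define holomorphic maps $x^k:\Delta\to\mathcal C$ with $x^k(t_0)=x^0$ by
\[
x^{k+1}(t)=\mathcal F\big(t,x^k(t)\big),
\]
starting from the constant map $x^0$. They converge on $\Delta'$ and their coordinates are bounded by $r$. By Vitali's theorem they converge on $\Delta$, to a map $x$. By Hurwitz's theorem the coordinates of $x(t)$ are non-zero and distinct, since this holds at $t_0$. So $x$ takes values in $\mathcal C$, and $x(t)=\mathcal F(t,x(t))$ on $\Delta$. For $a(t)=x_0(t)$ this says that $g^t_{a(t)}$ maps $x_j(t)$ to $x_{j+1}(t)$, so $\Phi_n(t,a(t))=b$.

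Finally, the orbit of any parameter $(t,a)$ close to $(t_0,a_0)$ with label $(n,b)$ is a fixed point of $\mathcal F(t,\cdot)$ in $Q$. It therefore equals $x(t)$.
\end{proof}

In particular, in any standard family the zeros of $\Phi_n$ are isolated, so there are only countably many virtual centers. They all lie on $\partial\T(\Psi)$. Indeed, if $\Phi_n(a_0)=0$, then by Hurwitz's theorem the equation $\Phi_n(a)=\Psi_a(\log(s-a)+2\pi ik)$ has a solution close to $a_0$ for large $k$. At that solution $\Phi_{n+1}(a)=s$, so $a\notin\T(\Psi)$.

\subsection{Motion of the non-escaping locus}

\begin{theo}[Deformations are quasiconformally trivial]\label{th:motion}
For every deformation over $\Delta=\D$, the sets $\T(\Psi^0)$ and $\T(\Psi^t)$ are $\frac{1+|t|}{1-|t|}$-equivalent.
\end{theo}

\begin{proof}
Let $X_t$ be the set of $a$ such that $(t,a)$ is marked. By Proposition~\ref{prop:marked}, the marked parameters form a union of holomorphic graphs over $\D$. Two such graphs that meet have the same label, so they agree locally and hence everywhere. They therefore define a holomorphic motion of $X_0$ onto $X_t$. It fixes $\partial\D_s$ pointwise, and the other points of $X_t$ lie in $\D_r$. Extend it by the identity outside $\D_s$, and then by Theorem~\ref{th:slod} to a motion $H_t$ of $\rs$.

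Consider a leaf $\{(t,H_t(a)):t\in\D\}$ with $|a|<s$. If $a\in X_0$, the label is constant along the leaf. If $a\notin X_0$, the leaf contains no marked parameter and Lemma~\ref{lem:trap} applies. In both cases, $H_t(a)\in\T(\Psi^t)$ holds either for all $t$ or for none. So $H_t(\T(\Psi^0))=\T(\Psi^t)$.

Hyperbolic parameters are interior points of the non-escaping locus. A component $S$ of the interior of $\T(\Psi^0)$ contains no virtual center. Hence all $\Phi_n$ are defined on the connected open set $\{(t,H_t(a)):t\in\D,\ a\in S\}$. By Lemma~\ref{lem:hyp}, either all of its points are hyperbolic or none is.
\end{proof}

\section{The model families: proof of Theorem C}\label{sec:models}

\subsection{Dependence on the end}

Theorem C(b) is a special case of the following statement.

\begin{prop}\label{prop:type}
Let $\Psi$ and $\Psi'$ be standard families, of any sizes, whose ends $\Psi_0$ and $\Psi'_0$ have the same type. Then $\T(\Psi)$ and $\T(\Psi')$ are equivalent.
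\end{prop}

\begin{proof}
We apply Theorem~\ref{th:motion} several times. Let $r<\delta'<\delta$. Both
\[
\Psi_{ta}(w),\quad |t|<\delta/\delta',\qquad\text{and}\qquad \Psi_0(w+t),\quad \re t<\log(\delta/\delta'),
\]
are deformations of size $\delta'$. So $\T(\Psi)$ is equivalent to $\T_c(\Psi_0)$ whenever $\re c$ is sufficiently negative. The same holds for $\Psi'$.

Write $\Psi_0'=\theta\circ\Psi_0$ on $\LL_\rho$, with $\theta$ fixing $0,1,\infty$. The Beltrami coefficient $\nu$ of $\theta$ vanishes on $\Psi_0(\LL_\rho)$. Choose $M>1$ with $M\|\nu\|_\infty<1$. For $|t|<M$, let $\theta_t$ be the quasiconformal map with coefficient $t\nu$ fixing $0,1,\infty$. These maps are equicontinuous, holomorphic in $t$, and conformal on $\Psi_0(\LL_\rho)$. So for $\re c$ sufficiently negative, $\theta_t\circ\Psi_0(\cdot+c)$ is a deformation of size $1$. It joins $\Psi_0(\cdot+c)$ to $\Psi'_0(\cdot+c)$.
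\end{proof}

\subsection{The Tandelbrot set as a non-escaping locus}

\begin{prop}\label{prop:tandel}
We have $\T=\T(\Psi)$, with the same hyperbolic parameters, for a standard family $\Psi$ such that $\Psi_0$ is regular.
\end{prop}

\begin{proof}
In the coordinate $\zeta=1/z$, the map $T_\alpha$ becomes
\[
\widetilde T_\alpha(\zeta)=\alpha+\frac{\alpha-1}{e^{(\alpha-1)/(8\zeta)}-1}.
\]
For $|\alpha|<1/8$ and $w\in\LL_{1/4}$ put
\[
L_\alpha(w)=w-\pi i-\Log(1-\alpha-e^w),\qquad \Psi_\alpha(w)=\frac{1-\alpha}{8L_\alpha(w)} .
\]
Since $e^{-L_\alpha(w)}=1+(\alpha-1)e^{-w}$, the solutions of $\widetilde T_\alpha(\zeta)=\alpha+e^w$ are exactly the points $\Psi_\alpha(w+2\pi ik)$, $k\in\Z$. With $x=|1-\alpha|\in(\frac78,\frac98)$, the same identity gives
\[
|L_\alpha|\ge\log(4x-1)>x/0.96 .
\]
By concavity it suffices to check the last inequality at the endpoints, where $\log\frac52>0.916>0.912$ and $\log\frac72>1.25>1.18$. Hence $|\Psi_\alpha|<0.12$. Also $|L_\alpha'-1|<2/5$, so $\Psi_\alpha$ is an end. Thus $\Psi$ is a standard family of size $1/8$, and $\Psi_0$ is regular by \eqref{eq:lip}.

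Every $\zeta\ne0$ outside $\Psi_\alpha(\LL_{1/4})$ is mapped into $\{|\zeta|>1/8\}$. By the Schwarz lemma the disk $\{|\zeta|>0.12\}$ lies in the basin of the fixed point $\zeta=\infty$, and hence so do all those points. Therefore $\T\cap\D_{1/8}=\T(\Psi)\subset\D_{0.12}$. As $\T$ is connected and contains $0$, we conclude that $\T=\T(\Psi)$.
\end{proof}

Theorem C(c) follows from Propositions~\ref{prop:type} and~\ref{prop:tandel} and Lemma~\ref{lem:regular}.

\subsection{The models are full and connected}

\begin{proof}[Proof of Theorem C(a)]
Let $\Psi=\psi(\cdot+c)$. We take $\delta=1$, $r=3/4$ and $s=7/8$. The set $\T(\Psi)$ is compact by Lemma~\ref{lem:closed}.

\emph{Fullness.} The set $Y=\Psi(\overline{\LL_1})\cup\{0\}$ is a closed Jordan domain with $0\in\partial Y$. Since $|\Psi|<1/2$, it contains the orbit of every $a\in\T(\Psi)$. Let $S$ be a bounded component of $\C\setminus\T(\Psi)$, and suppose that $\Phi_n$ is defined on $S$. It is bounded, and has a limit in $Y$ at every point of $\partial S$ which is not a virtual center. So $\Phi_n(S)\subset Y$ by Lemma~\ref{lem:max}. Since the zeros of $\Phi_n$ are isolated and $0\in\partial Y$, the open mapping theorem shows that $\Phi_n$ has no zero in $S$. Hence $\Phi_{n+1}$ is defined on $S$. By induction $S\subset\T(\Psi)$, a contradiction.

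\emph{Connectedness.} If $\T(\Psi)$ is disconnected, some Jordan curve $\gamma\subset\D_s\setminus\T(\Psi)$ has points of $\T(\Psi)$ on both sides. We first show that each side contains a virtual center. By Lemma~\ref{lem:closed}, there is $n$ such that $\Phi_n$ is defined nowhere on $\gamma$. Let $a\in\T(\Psi)$ be a parameter which is not a virtual center, and let $O$ be the component of $\Phi_n^{-1}(\D_s)$ containing $a$. Then $O$ misses $\gamma$. If $\overline O$ contained no virtual center, \eqref{eq:bdry} would show that $\Phi_n$ is defined on $\partial O$ and has modulus $s$ there. So $\Phi_n:O\to\D_s$ would be proper, and would have a zero. Thus $\overline O$ contains a virtual center, which lies on the same side of $\gamma$ as $a$.

Now put $m_k(w)=w/(1-w/k)$ and $\Psi^k=\Psi\circ m_k-\Psi(-k)$. For large $k$, $m_k$ maps $\overline{\LL_2}\cup\{\infty\}$ onto a compact disk in $\LL_{5/2}$, with $m_k(\infty)=-k$. So $\Psi^k$ is a regular end. Moreover $\Psi^k\to\Psi$ uniformly on $\LL_2$, because $\Psi$ is continuous on $\overline{\LL_{5/2}}\cup\{\infty\}$. For large $k$, the set $\T(\Psi^k)$ misses $\gamma$ by Lemma~\ref{lem:closed}, and it has virtual centers on both sides of $\gamma$ by Hurwitz's theorem. But $\T(\Psi^k)$ is homeomorphic to the connected set $\T$, by Propositions~\ref{prop:type} and~\ref{prop:tandel}. This is a contradiction.
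\end{proof}

\section{Finding standard families}\label{sec:finding}

\subsection{Universality for arbitrary tracts: proof of Theorem B}

Let $\psi_\la$, $|\la|<R$, be given by Lemma~\ref{lem:ends}, with $\psi_0=\psi$. Fix a holomorphic branch of $\psi_\la(w)^{1/d}$ for each $d$. Choose $M>1$ with $\big(\frac{M+1}{M-1}\big)^2\le K$. We may assume that the given neighborhood $W$ of $0$ lies in $\D_{R/M}$.

\medskip
\emph{Step 1: a parameter at which the asymptotic value hits a good prepole.}
Take $D\subset W$ and $u^1,\dots,u^5$ from Lemma~\ref{lem:prepoles}. If all $z_n$ were finite on $D$, they would avoid the $u^i$ and form a normal family. So some $z_n$ has an isolated pole $\la_1\in D$. The local degree of $f_\la^n$ at $v_\la$ has a constant value $q$ on a punctured neighborhood of $\la_1$. Lemma~\ref{lem:islands} selects one of the prepoles, $u$, which is a pole of $f_\la^m$ of order $d$. It also gives the branches $\iota_j$ and a parameter $\la_2\in W$ in that punctured neighborhood. The last sentence of Theorem B is clear from the meaning of $q$ and $d$.

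For $\la$ near $\la_2$, choose a local coordinate $\xi_\la$ centered at $u(\la)$, holomorphic in $\la$, such that
\begin{equation}\label{eq:xi}
f_\la^m\circ\xi_\la^{-1}(\zeta)=\zeta^{-d}.
\end{equation}
The local degree of $f_\la^{n+1}$ at $v_\la$ is $q$ for all $\la$ near $\la_2$. Hence
\begin{equation}\label{eq:eta}
\xi_\la\circ f_\la^{n+1}\circ\kappa_\la^{-1}(x)=y(\la)+\eta_\la(x)^q ,
\end{equation}
where $\eta_\la$ is univalent near $0$, holomorphic in $\la$ and fixes $0$, and $y$ has an isolated zero at $\la_2$. On the product of a small disk around $\la_2$ and a disk $\D_{2\delta_1}$, with $\delta_1<1$, define
\[
\sigma_j(\la,\zeta)=\iota_j\big(\la,\xi_\la^{-1}(\zeta)\big)^{-1/d}.
\]
These functions have no zeros and tend uniformly to $0$. By \eqref{eq:xi},
\begin{equation}\label{eq:sigma}
\xi_\la\circ f_\la^{m+1}\circ\xi_\la^{-1}\big(\sigma_j(\la,\zeta)\big)=\zeta ,
\end{equation}
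so they are univalent in $\zeta$.

\medskip
\emph{Step 2: the new parameter.}
Write $y=\tilde y^{\,l}$ with $\tilde y$ univalent near $\la_2$, and choose a branch of $\sigma_j^{1/l}$. By Rouch\'e's theorem, for large $j$ and $|a|<\delta_1$ the equation $\tilde y(\la)=\sigma_j(\la,a)^{1/l}$ has a unique solution $\la_j(a)$ near $\la_2$, and it is simple. So $\la_j$ is holomorphic, $\la_j\to\la_2$ uniformly, and
\begin{equation}\label{eq:param}
y(\la)=\sigma_j(\la,a),\qquad \xi_\la\big(z_{n+m+2}(\la)\big)=a\qquad\text{for }\la=\la_j(a).
\end{equation}
The second identity, which comes from \eqref{eq:sigma}, shows that $\la_j$ is injective.

\medskip
\emph{Step 3: the return map.}
For $|a|,|x|<\delta_1$ and $\la=\la_j(a)$, write
\[
\sigma_j(\la,a+x^q)-\sigma_j(\la,a)=x^qS_j(a,x^q).
\]
The function $S_j$ has no zeros, since $\sigma_j$ is univalent in its second variable. For large $j$ put
\[
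P_j(a,x)=\eta_\la^{-1}\big(x\,S_j(a,x^q)^{1/q}\big).
\]
This is univalent in $x$: its value determines $x^q$, hence $S_j(a,x^q)^{1/q}$, hence $x$. By \eqref{eq:eta}, \eqref{eq:sigma} and \eqref{eq:param},
\begin{equation}\label{eq:return}
\xi_\la\circ f_\la^{n+m+2}\circ\kappa_\la^{-1}\big(P_j(a,x)\big)=a+x^q .
\end{equation}
Write $P_j(a,x)=x\,e^{\ell_j(a,x)}$ with $\ell_j$ holomorphic. Since $P_j\to0$ uniformly, the Schwarz lemma gives $\re\ell_j\to-\infty$ uniformly.

\medskip
\emph{Step 4: a deformation to the model.}
Fix $\delta>0$ with $M\delta<\delta_1$ and $M(2\delta)^{1/q}<\delta_1$. For $|t|<M$, $|a|<\delta$ and $w\in\LL_{2\delta}$, set
\begin{equation}\label{eq:deform}
\Psi^t_a(w)=\Big[\psi_{t\la_j(a)}\Big(\frac wq+\ell_j\big(ta,te^{w/q}\big)\Big)\Big]^{1/d}.
\end{equation}
Let $w'$ denote the argument of $\psi_{t\la_j(a)}$. We have $|t\la_j(a)|<R$, and $\re w'\to-\infty$ uniformly as $j\to\infty$. So for large $j$ the function \eqref{eq:deform} is defined, holomorphic, and takes values in $\D_r^*$ with $r=\delta/2$. For fixed $j,t,a$ the difference $w'-w/q$ is bounded, so $\Psi_a^t(w)\to0$ as $w\to\infty$. To check injectivity, put $x=e^{w/q}$. Then $e^{w'}=P_j(ta,tx)/t$ for $t\ne0$, and $e^{w'}=xe^{\ell_j(0,0)}$ for $t=0$. So $w'$ determines $x$, and then $w$. Thus \eqref{eq:deform} is a deformation of size $\delta$.

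At $t=0$ we have $\Psi^0_a=\psi_{d,q}(\cdot+c)$ with $c=q\,\ell_j(0,0)$. We fix $j$ so large that $\psi_{d,q}(\cdot+c)$ maps all of $\LL_3$ into $\D_r$. Then $\T(\Psi^0)=\T_c(\psi_{d,q})$.

At $t=1$ we recover an iterate of $f_\la$, with $\la=\la_j(a)$. Indeed, by \eqref{eq:xi} the map $f_\la^m$ sends $\xi_\la^{-1}(\Psi^1_a(w))$ to $1/\psi_\la(w')$. Then $f_\la$ sends this point to $\kappa_\la^{-1}(P_j(a,x))$. So \eqref{eq:return} and \eqref{eq:param} give, with $N=n+2m+3$,
\begin{equation}\label{eq:iterate}
g^1_a=\xi_\la\circ f_\la^N\circ\xi_\la^{-1},\qquad \Phi_k(1,a)=\xi_\la\big(z_{n+m+2+kN}(\la)\big),
\end{equation}
wherever the left-hand sides are defined.

\medskip
\emph{Step 5: the copy.}
By Theorem~\ref{th:motion} there is an $\frac{M+1}{M-1}$-equivalence $H$ from $\T_c(\psi_{d,q})$ to $\T(\Psi^1)$. The maps
\[
a\mapsto\frac{\la_j(ta)-\la_j(0)}{t\,\la_j'(0)},\qquad |t|<M,
\]
form a holomorphic motion of $\D_\delta$. By Theorem~\ref{th:slod}, $\la_j|_{\D_\delta}$ therefore extends to an $\frac{M+1}{M-1}$-quasiconformal map of $\C$. Let $h$ be this extension composed with $H$. It is $K$-quasiconformal and maps the model into $W$. By \eqref{eq:iterate}, it sends hyperbolic parameters to parameters for which $v_\la$ lies in an attracting basin.

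It remains to show that $\la_j(a_0)\in\A$ for $a_0\in\partial\T(\Psi^1)$. If $a_0$ is a virtual center, it is an isolated zero of some $\Phi_k(1,\cdot)$. By \eqref{eq:xi} and \eqref{eq:iterate}, $\la_j(a_0)$ is then an isolated pole of some $z_i$, so it is active.

Otherwise all $\Phi_k(1,a_0)$ are defined and lie in $\D_r$. Suppose that $\la_j(a_0)$ is passive. Then the $z_i$ are finite and equicontinuous near it. By \eqref{eq:iterate}, on a small disk around $a_0$ no $\Phi_k(1,\cdot)$ vanishes or has modulus $s$. By Lemma~\ref{lem:trap} this disk lies in $\T(\Psi^1)$, a contradiction. \qed

\subsection{Proofs of Theorem A and Corollary D}

\begin{proof}[Proof of Theorem A]
If $T$ is a quasidisk tract of $f_0$ over $v_0$, then $\vartheta_\la(T)$ is a quasidisk tract of $f_\la$ over $v_\la$. So we may move the base point to any active parameter of the given open set. Theorem B gives a copy of $\T_c(\psi_{d,q})$ there, and this model is equivalent to $\T$ by Theorem C(c).
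\end{proof}

\begin{proof}[Proof of Corollary D]
At each point of the bifurcation locus some singular value is active \cite[Theorem E]{ABF1}. If an asymptotic value is active, Theorem A applies. Otherwise a critical point $c_\la$ is active. Suppose that $c_\la$ is a Picard exceptional value of $f_\la$ for every $\la$. Then $c_\la\equiv\varphi_\la(y)$ for an exceptional value $y$ of $f_0$. By Iversen's theorem $y$ is an asymptotic value, and we are in the first case. The remaining case is that of an active critical point which is not persistently exceptional. It is treated in \cite[Section 8.2]{ABF3}, where \cite[Theorem 4.1]{Mc} is shown to give a quasiconformal embedding of some $\partial\M_d$ in the bifurcation locus, arbitrarily close to the given parameter.
\end{proof}

\section{A family without quasiconformal Tandelbrot sets: proof of Theorem E}\label{sec:example}

We show that, in the family of Theorem E, every hyperbolic component that could belong to a copy has an outward cusp. The main component of a regular model has none.

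\subsection{The main component of a regular model}

For $\T$ itself, the main component is described in detail in \cite{ACG}. For our purposes a simpler model is enough.

\begin{lem}\label{lem:sector}
Let $\psi(w)=1/w$. There is a domain $S_1\subset\T_{-10}(\psi)$ of hyperbolic parameters with $\partial S_1\subset\partial\T_{-10}(\psi)$, such that every point of $\partial S_1$ is a vertex of an open triangle contained in $S_1$.
\end{lem}

\begin{proof}
The point $1/(w-10)$ is fixed by $g_a$ exactly when $a=\mathsf a(w):=1/(w-10)-e^w$. Its multiplier is then $-(w-10)^2e^w$. It is attracting exactly when $w$ lies in
\[
\Sigma=\{x+iy\ :\ x<x_0,\ y^2<e^{-x}-(10-x)^2\},
\]
where $x_0$ is the negative root of $(10-x)^2e^x=1$. This is a domain with smooth boundary, and $|\mathsf a|<1/5$ on it. So $S_1=\mathsf a(\Sigma)$ is the set of all parameters with an attracting fixed point. By Lemma~\ref{lem:hyp} it is a component of the interior of the model.

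Since $\mathsf a(w)\to0$ as $w\to\infty$ in $\Sigma$, we have $\partial S_1\subset\mathsf a(\partial\Sigma)\cup\{0\}$. At the points of $\mathsf a(\partial\Sigma)$ the triangle exists because $\mathsf a$ is holomorphic and non-constant. For the point $0$, note that $\Sigma$ contains all large $w$ with $|\arg(-w)|<\pi/4$, and that $1/\mathsf a(w)=w-10+o(1)$ there. Rouch\'e's theorem gives the triangle.
\end{proof}

\subsection{Proof of Theorem E}

The map $F$ has no critical points, and its singular values are $\infty$, $-1$ and $0$. The family is obtained by postcomposing $F$ with M\"obius maps. So it is natural, with singular values $v_\la=1/\la$, $-1/(1-\la)$ and $0$, and $v_\la$ is omitted. For $\la\neq0$ there are infinitely many poles, so the family is non-exceptional. Also $0\in\A$, since $z_0$ has a pole there.

Let
\[
Z=\{z\ :\ \re e^{z-20}\ge\log2\},\qquad G=1/F,\qquad\text{so that } 1/f_\la=\la+G .
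\]
Each component of $Z$ lies in a half-strip $\{\re z>19,\ |\im z-2\pi k|<\pi/2\}$, and $\C\setminus Z$ is connected. Outside $Z$ we have $|F|<3$, and so $|f_\la|<4$. Hence $\C\setminus Z$ lies in the basin of an attracting fixed point in $\D_4$, together with the two singular values other than $v_\la$. On $Z$ we have $|F+1|\ge2$, whence
\begin{equation}\label{eq:G}
|G|\le1,\qquad |G'|=|G|\cdot\frac{|F+1|}{|F|}\cdot|e^{z-20}|\ge\frac{|G|}3 .
\end{equation}

Suppose that there is a quasiconformal copy of $\T$. By Theorem C(c) there is also a copy $h$ of the model in Lemma~\ref{lem:sector}. Then $S=h(S_1)$ is a domain compactly contained in $\D_{1/12}$, with $\partial S\subset\A$. For $\la\in S$, the value $v_\la$ lies in the basin of an attracting cycle. Since quasiconformal maps of $\C$ are quasisymmetric, Lemma~\ref{lem:sector} shows that
\begin{equation}\label{eq:density}
S\text{ has positive lower Lebesgue density at each point of }\partial S .
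\end{equation}

\emph{Step 1: $z_n(S)\subset Z$ for all $n$.} The set $Y=\{0\}\cup\{1/z:z\in Z\}$ is compact with connected complement. At an active parameter, $1/z_n$ lies in $Y$ whenever it is defined. It is defined at all active parameters except the countably many isolated poles of the earlier $z_i$. So if $1/z_n$ is bounded on $S$, then $z_n(S)\subset Z$ by Lemma~\ref{lem:max}. In that case $1/z_{n+1}=\la+G(z_n)$ is bounded on $S$ as well. Since $1/z_0=\la$, the claim follows by induction.

\emph{Step 2: some $z_n$ has a pole on $\partial S$} (compare \cite{FK}). The cycle attracting $v_\la$ has a constant period $p$ on $S$, and it lies in $Z$. Its multiplier $\mu$ is holomorphic, with $0<|\mu|<1$. By the maximum principle for $1/\mu$, there are $\la_k\in S$ tending to some $\la_*\in\partial S$ with $\sup_k|\mu(\la_k)|<1$.

If the corresponding cycles were bounded along a subsequence, $f_{\la_*}$ would have an attracting cycle in $Z$. This cycle would attract a singular value, necessarily $v_{\la_*}$, and $\la_*$ would be passive. So the cycles $y_1,\dots,y_p$ at the parameters $\la_k$ satisfy $\max_i|y_i|\to\infty$. Computing the multiplier in the coordinate $1/z$ and using \eqref{eq:G}, we find
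\[
1>|\mu(\la_k)|=\prod_{i=1}^p|y_i|^2|G'(y_i)|\ge\prod_{i=1}^p\tfrac13|y_i|^2|G(y_i)| .
\]
Therefore $\min_i|G(y_i)|\to0$, which means that points of these cycles converge to $v_{\la_*}$. If $z_0,\dots,z_{p-1}$ were all finite at $\la_*$, continuity would give $f_{\la_*}^p(v_{\la_*})=v_{\la_*}$. This is impossible, since $v_{\la_*}$ is omitted. So $z_n(\la_*)=\infty$ for some $n$, and the pole is isolated because $\la_*$ is active.

\emph{Step 3: the cusp.} Near $\la_*$ we have $z_n(\la)\sim C(\la-\la_*)^{-l}$, with $C\neq0$ and $l\ge1$. By Step 1 the connected set $z_n(S)$ lies in a single half-strip. So $\arg z_n(\la)\to0$ as $\la\to\la_*$ in $S$, and $S$ can approach $\la_*$ only along finitely many directions. Hence $S$ has density zero at $\la_*$, contradicting \eqref{eq:density}. \qed

\end{document}
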